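\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\score}{\mathrm{score}}

\title{A Short Proof of the Axiomatic Characterization\\ of Committee Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Committee scoring rules rank sets of candidates by adding up points that depend on where the voters place their members. Skowron, Faliszewski, and Slinko proved that these are exactly the multiwinner rules that satisfy anonymity, neutrality, consistency, continuity, and committee dominance. We give a short, elementary, and self-contained proof of their theorem, and of their characterization of decision scoring rules. The scoring function is read off from cyclic profiles of three voters. An explicit change of the profile, built from two transpositions, then reduces every comparison of committees to comparisons of committees that differ in one member.
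\end{abstract}

\section{Introduction}

Since the work of Arrow~\cite{arrow}, voting rules have been studied through the axioms that they satisfy. A central positive result in this tradition is due to Smith~\cite{smith} and Young~\cite{young74}: a method of ranking candidates is a positional scoring rule exactly when it is symmetric, consistent, and continuous.

In a multiwinner election the objects to be ranked are committees, that is, sets of $k$ candidates. Elkind et al.~\cite{efss} extended positional scoring to this setting. A committee occupies a set of $k$ positions in each vote, and receives a number of points determined by this set. The resulting \emph{committee scoring rules} include SNTV, Bloc, $k$-Borda, and the Chamberlin--Courant rule. Skowron, Faliszewski, and Slinko~\cite{sfs} showed that the theorem of Smith and Young carries over.

\begin{theorem}[\bf Committee Scoring Rules~\cite{sfs}]\label{thm:main}
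The committee scoring rules are exactly the multiwinner rules that satisfy symmetry, consistency, continuity, and committee dominance.
\end{theorem}

Informally, symmetry makes the names of voters and candidates irrelevant. Consistency preserves a comparison on which two electorates agree when they are merged. Continuity lets sufficiently many copies of one electorate outvote any other. Committee dominance forbids ranking a committee below one that is no better, member by member, in any vote.

The same authors also considered \emph{decision rules}, whose comparisons of committees may be intransitive, and \emph{decision scoring rules}, in which the voters give points to ordered pairs of committees.

\begin{theorem}[\bf Decision Scoring Rules~\cite{sfs}]\label{thm:decision}
The decision scoring rules are exactly the decision rules that satisfy symmetry, consistency, and continuity.
\end{theorem}

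The difficulty in Theorem~\ref{thm:main} is that renaming the candidates preserves the size of the intersection of two committees. Thus symmetry does not relate pairs of committees with different overlaps, and yet one scoring function has to serve them all. The proof in~\cite{sfs} first treats \emph{adjacent} committees, those that differ in one member. It constructs a basis of symmetric profiles for the kernel of a certain linear map, by an induction that starts from Young's single-winner analysis and uses Hamiltonian paths in Johnson graphs, and then it applies a separation theorem. Other pairs are handled by counting dimensions, in cases that depend on the parity of the distance between the committees, on the parity of $k$, and on identities that the scoring function may satisfy.

We prove both theorems in full without this machinery. Theorem~\ref{thm:decision} follows quickly from H\"older's classical argument for Archimedean ordered groups. It provides a number $d(I,J)$ for each pair of committee positions. Two further steps give Theorem~\ref{thm:main}.
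\begin{enumerate}
\item A cyclic profile of three voters shows that $d$ sums to zero around each triangle of adjacent positions. It follows that $d(I,J)=\lambda(I)-\lambda(J)$ on adjacent positions, for some function $\lambda$. This replaces the basis construction and the separation argument.
\item Given nonadjacent committees $C$ and $D$ and a profile $x$, we form the profile $x+\tau\rho x-\rho x$ for two suitable transpositions $\tau$ and $\rho$. This changes neither the comparison of $C$ with $D$ nor their scores, but it ties $C$ with a committee closer to $D$. This replaces the dimension counting and all of its cases.
\end{enumerate}

Section~\ref{sec:related} discusses earlier work and the ideas that we take from it. Sections~\ref{sec:prelims} and~\ref{sec:axioms} define the rules and the axioms, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conclusions} concludes.

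\section{Related Work}\label{sec:related}

The closest work is that of Skowron, Faliszewski, and Slinko~\cite{sfs}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of; our description of it follows the arXiv version. We keep their overall plan: decision rules first, then adjacent committees, and then an induction through an intermediate committee. The use of Johnson graphs, and the observation that a cyclically symmetric profile forces a tie between committees, are also found there. Our Lemma~\ref{lem:invisible} is a form of their Lemma~1, with a shorter proof. What is new here is the way in which the two steps listed above are carried out.

Cyclic profiles are a standard tool in the single-winner theory~\cite{smith,young74,young75}, and we take from Young~\cite{young75} the device of allowing negative numbers of voters. Myerson~\cite{myerson} characterized scoring rules for arbitrary ballots. His theorem requires neutrality under all permutations of the alternatives, so it does not apply when the alternatives are committees and only the candidates are permuted. Pivato~\cite{pivato} generalized Myerson's result using scores in ordered abelian groups, which is also the viewpoint behind our Lemma~\ref{lem:holder} and Remark~\ref{rem:groups}. Gilboa and Schmeidler~\cite{gs} turn pairwise linear comparisons into scores by means of an identity for triples of alternatives. They rely on a diversity axiom, which is not available here.

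For approval ballots, Lackner and Skowron~\cite{ls} characterized the analogous class of ranking rules, with the result of~\cite{sfs} as an ingredient. Dong and Lederer~\cite{dl} characterized two of its subclasses among rules that return only the winning committees. They, too, pass from adjacent committees to arbitrary ones, by studying linear dependencies among the normals of separating hyperplanes.

Finally, two of our lemmas are classical in nature. Lemma~\ref{lem:holder} is H\"older's theorem~\cite{holder} in the form that we need. Lemma~\ref{lem:potential} reflects the known fact that triangles generate all cycles of a Johnson graph; compare Maurer's homotopy theorem for basis graphs of matroids~\cite{maurer}. We prove both lemmas directly, so our argument depends on none of the cited results.

\section{Multiwinner Rules and Decision Rules}\label{sec:prelims}

We write $[n]$ for $\{1,\ldots,n\}$ and $[n]_k$ for the family of its $k$-element subsets. We abbreviate $B\cup\{p\}$ to $B+p$ and $B\setminus\{p\}$ to $B-p$. Two $k$-element sets are \emph{adjacent} if they have exactly $k-1$ elements in common.

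\subsection{Elections}

Let $A$ be a set of $m$ candidates and let $k\in[m]$. A \emph{committee} is a $k$-element subset of $A$. A \emph{vote} is a linear order on $A$, which we regard as the bijection $v\colon A\to[m]$ that gives each candidate's rank, with $1$ being the best. The \emph{position} of a committee $C$ in $v$ is the set $v(C)\in[m]_k$. A position $\{i_1<\cdots<i_k\}$ \emph{dominates} a position $\{j_1<\cdots<j_k\}$ if $i_t\le j_t$ for all $t$. A permutation $\sigma$ of $A$ acts on votes by $\sigma v=v\circ\sigma^{-1}$, so that
\begin{equation}\label{eq:action}
(\sigma v)(C)=v(\sigma^{-1}C).
\end{equation}

A \emph{profile} $P$ assigns a vote to each member of a finite set of voters, drawn from an infinite pool. We write $\sigma P$ for the result of applying $\sigma$ to every vote, and $P+Q$ for the union of two profiles with disjoint sets of voters.

A \emph{$k$-decision rule} assigns to each profile $P$ a complete relation $\succeq_P$ on the committees, with strict part $\succ_P$ and symmetric part $\sim_P$. The \emph{verdict} of $P$ on the pair $(C,D)$ is $1$, $0$, or $-1$ according to whether $C\succ_P D$, $C\sim_P D$, or $D\succ_P C$. The rule is a \emph{$k$-winner rule} if every $\succeq_P$ is transitive. A \emph{multiwinner rule} consists of one $k$-winner rule for each $k$. The axioms and the scoring functions concern each committee size separately, so from now on $k$ is fixed.

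\subsection{Two Kinds of Scoring Rules}

In the following sums, each vote is counted once for every voter who casts it.

\begin{definition}[Committee scoring rules]
For $\lambda\colon[m]_k\to\reals$, put $\score_\lambda(C,P)=\sum_{v\in P}\lambda(v(C))$. A $k$-winner rule is a \emph{committee scoring rule} if there is a function $\lambda$, with $\lambda(I)\ge\lambda(J)$ whenever $I$ dominates $J$, such that for all $P$, $C$, and $D$,
\[
C\succeq_P D\iff\score_\lambda(C,P)\ge\score_\lambda(D,P).
\]
\end{definition}

\begin{definition}[Decision scoring rules]
A \emph{decision scoring function} is a map $d\colon[m]_k\times[m]_k\to\reals$ with $d(I,J)=-d(J,I)$. Put $\score_d(C,D,P)=\sum_{v\in P}d(v(C),v(D))$. A $k$-decision rule is a \emph{decision scoring rule} if, for some such $d$, the verdict of $P$ on $(C,D)$ is always the sign of $\score_d(C,D,P)$.
\end{definition}

\section{The Axioms}\label{sec:axioms}

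The axioms are those of~\cite{sfs}. Each of them is a condition on a $k$-decision rule, and is required for all committees $C,D$ and all profiles to which it applies.

\begin{definition}[Symmetry]
A rule is \emph{anonymous} if $\succeq_P$ depends only on how many times each vote occurs in $P$. It is \emph{neutral} if $C\succeq_P D\iff\sigma C\succeq_{\sigma P}\sigma D$ for each permutation $\sigma$ of $A$. It is \emph{symmetric} if it has both properties.
\end{definition}

\begin{definition}[Consistency]
A rule is \emph{consistent} if $C\succeq_P D$ and $C\succeq_Q D$ imply $C\succeq_{P+Q}D$, and the conclusion is strict whenever one of the premises is.
\end{definition}

\begin{definition}[Committee dominance]
A rule satisfies \emph{committee dominance} if $C\succeq_P D$ whenever $v(C)$ dominates $v(D)$ for every vote $v$ in $P$.
\end{definition}

\begin{definition}[Continuity]
An anonymous rule is \emph{continuous} if, whenever $C\succ_P D$, for each profile $Q$ there is a natural number $n$ with $C\succ_{Q+nP}D$. Here $nP$ consists of $n$ copies of $P$.
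\end{definition}

\section{Proofs of the Two Theorems}\label{sec:proofs}

Both kinds of scoring rules satisfy their axioms. Scores ignore the names of the voters, and are unchanged when the candidates are renamed in both the votes and the committees; this gives symmetry. Scores are additive over profiles, which gives consistency and, as $\reals$ is Archimedean, continuity. Committee dominance follows from the condition on $\lambda$.

For the converse directions, we fix a symmetric, consistent, and continuous $k$-decision rule. Section~\ref{sec:decision} proves Theorem~\ref{thm:decision}. Assuming transitivity, Section~\ref{sec:adjacent} constructs a scoring function for adjacent committees, and Section~\ref{sec:arbitrary} shows that it works for all committees.

\subsection{Decision Rules}\label{sec:decision}

\paragraph{Extending the Domain.}
Let $X$ be the group of integer vectors indexed by the votes. By anonymity, we may identify a profile with the vector that counts its votes, and a single vote with a unit vector. The action of permutations and the formulas for scores extend linearly to $X$.

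Let $e$ be the profile that contains each vote once. Any two committees are exchanged by some permutation, and this permutation fixes $e$. Hence, by neutrality, all committees are tied at $e$. By consistency,
\begin{equation}\label{eq:tie}
\text{if $C\sim_y D$, then $x$ and $x+y$ have the same verdict on $(C,D)$.}
\end{equation}
In particular, adding $e$ to a profile changes no verdict. We may therefore define $\succeq_x$ for every $x\in X$ as $\succeq_{x+ne}$, for any $n$ that makes all coordinates of $x+ne$ positive. Call such a vector $x+ne$ a representative of $x$. Representatives of $x$ and $y$ add up to a representative of $x+y$, and $\sigma$ takes representatives of $x$ to representatives of $\sigma x$. Thus neutrality, consistency, continuity, and~\eqref{eq:tie} hold on all of $X$, and so does transitivity if the original rule has it. All committees are tied at $0=x+(-x)$, so consistency also gives
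\begin{equation}\label{eq:neg}
C\succ_x D\iff D\succ_{-x}C.
\end{equation}

\paragraph{A Single Pair of Committees.}
The first lemma is the only place where we need continuity.

\begin{lemma}\label{lem:holder}
For any committees $C$ and $D$ there is an additive map $h\colon X\to\reals$ such that the verdict of each $x\in X$ on $(C,D)$ is the sign of $h(x)$.
\end{lemma}

\begin{proof}
Call $x$ \emph{positive}, \emph{null}, or \emph{negative} according to its verdict on $(C,D)$. If no vector is positive, then all are null by~\eqref{eq:neg}, and we take $h=0$. Otherwise fix a positive vector $z$.

Given $x$, consider the integers $p$ for which $x-pz$ is not negative. By consistency, this set is closed downwards. By continuity and~\eqref{eq:neg}, it is neither empty nor all of $\mathbb Z$. So it has a largest element $g(x)$. By consistency, $x+y-pz$ is not negative for $p=g(x)+g(y)$, and is negative for $p=(g(x)+1)+(g(y)+1)$. That is,
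\begin{equation}\label{eq:almost}
0\le g(x+y)-g(x)-g(y)\le1.
\end{equation}
Hence the sequence $2^{-n}g(2^nx)$, $n\ge0$, is nondecreasing, with increments at most $2^{-n-1}$. It converges to some $h(x)\ge g(x)$. Applying~\eqref{eq:almost} to $2^nx$ and $2^ny$ and dividing by $2^n$ shows that $h$ is additive.

If $x$ is null, then so is $-x$. Then $h(\pm x)\ge g(\pm x)\ge0$, and so $h(x)=0$. If $x$ is positive, then by continuity $nx-z$ is positive for some natural number $n$. Then $nh(x)\ge g(nx)\ge1$, and so $h(x)>0$. If $x$ is negative, then $-x$ is positive, and so $h(x)<0$.
\end{proof}

\begin{lemma}\label{lem:invisible}
If $\sigma C=C$ and $\sigma D=D$, then $C\sim_{\sigma x-x}D$ for every $x\in X$.
\end{lemma}

\begin{proof}
Let $y=\sigma x-x$ and let $t$ be the order of $\sigma$. By neutrality, the vectors $y,\sigma y,\ldots,\sigma^{t-1}y$ have the same verdict on $(C,D)$. By consistency, so does their sum, which is the zero vector.
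\end{proof}

\paragraph{All Pairs of Committees.}
The next lemma completes the proof of Theorem~\ref{thm:decision}.

\begin{lemma}\label{lem:decision}
There is a decision scoring function $d$ such that the verdict of each $x\in X$ on each pair $(C,D)$ is the sign of $\score_d(C,D,x)$.
\end{lemma}

\begin{proof}
For each possible intersection size $s$, fix committees $C_s,D_s$ with $|C_s\cap D_s|=s$, and let $h_s$ be the map that Lemma~\ref{lem:holder} gives for them. For positions $I,J$ with $|I\cap J|=s$, choose a vote $v$ with $v(C_s)=I$ and $v(D_s)=J$, and put $d(I,J)=h_s(v)$. Any other such vote is $\sigma v$ for a permutation $\sigma$ with $\sigma C_s=C_s$ and $\sigma D_s=D_s$. By Lemma~\ref{lem:invisible}, $h_s(\sigma v-v)=0$, so the choice of $v$ does not matter.

If $\sigma$ is instead an involution that exchanges $C_s$ and $D_s$, then it fixes $v+\sigma v$, and neutrality ties the two committees there. Thus $d(I,J)+d(J,I)=h_s(v+\sigma v)=0$.

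Finally, given $C,D$ with $|C\cap D|=s$, choose $\sigma$ with $\sigma C=C_s$ and $\sigma D=D_s$. By neutrality, the verdict of $x$ on $(C,D)$ is the sign of $h_s(\sigma x)$. By~\eqref{eq:action}, $h_s(\sigma v)=d(v(C),v(D))$ for each vote $v$, so $h_s(\sigma x)=\score_d(C,D,x)$.
\end{proof}

\subsection{Adjacent Committees}\label{sec:adjacent}

From now on the rule is transitive, and $d$ is the function from Lemma~\ref{lem:decision}.

\paragraph{Triangles.}
A \emph{triangle} is a triple of positions of the form
\[
(B+p,\ B+q,\ B+r)\qquad\text{or}\qquad(U-p,\ U-q,\ U-r),
\]
where $p,q,r$ are distinct and lie outside $B$ or inside $U$, respectively. In both forms, the cycle $(p\ q\ r)$ maps the first position to the second, the second to the third, and the third to the first.

\begin{lemma}\label{lem:triangle}
For each triangle $(I,J,K)$ we have $d(I,K)=d(I,J)+d(J,K)$.
\end{lemma}

\begin{proof}
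Take any vote $v$, and let $C,D,E$ be the committees at positions $I,J,K$ in $v$. The cycle $\sigma$ on the candidates ranked $p,q,r$ satisfies $\sigma C=D$, $\sigma D=E$, and $\sigma E=C$, and it fixes the profile $x=v+\sigma v+\sigma^2v$. By neutrality, $x$ has the same verdict on $(C,D)$, $(D,E)$, and $(E,C)$. By transitivity, this verdict is $0$. Therefore, using~\eqref{eq:action},
\[
0=\score_d(C,D,x)=d(I,J)+d(K,I)+d(J,K).\qedhere
\]
\end{proof}

\paragraph{Constructing the Scoring Function.}
We now use Lemma~\ref{lem:triangle} to assign scores to positions, admitting one rank at a time.

\begin{lemma}\label{lem:potential}
There is a function $\lambda\colon[m]_k\to\reals$ with $d(I,J)=\lambda(I)-\lambda(J)$ for all adjacent positions $I$ and $J$.
\end{lemma}

\begin{proof}
We construct such a function on $[n]_k$ by induction on $n=k,\ldots,m$, starting with $\lambda([k])=0$. Let $n>k$. Call the members of $[n-1]_k$ \emph{old}, and the members of $[n]_k$ that contain $n$ \emph{new}.

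The old positions adjacent to a new position $I$ are the sets $I-n+j$ with $j\in[n-1]\setminus I$, and there is at least one of them. Choose such a position $J$ and put $\lambda(I)=d(I,J)+\lambda(J)$. If $J'$ is another one, then $(I,J,J')$ is a triangle of the first form, so
\[
d(I,J')=d(I,J)+d(J,J')=d(I,J)+\lambda(J)-\lambda(J')=\lambda(I)-\lambda(J').
\]
As $d$ is antisymmetric, the required identity now holds whenever at least one of the two positions is old.

If $I$ and $I'$ are adjacent and both new, then $J=(I\cup I')-n$ is old, and $(I,J,I')$ is a triangle of the second form. Hence
\[
d(I,I')=d(I,J)+d(J,I')=\lambda(I)-\lambda(I').\qedhere
\]
\end{proof}

\subsection{Arbitrary Committees}\label{sec:arbitrary}

Fix $\lambda$ as in Lemma~\ref{lem:potential} and write $S(C,x)=\score_\lambda(C,x)$. This is additive in $x$, and by~\eqref{eq:action} we have
\begin{equation}\label{eq:equiv}
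S(C,\sigma x)=S(\sigma^{-1}C,x).
\end{equation}

\begin{lemma}\label{lem:all}
For all committees $C,D$ and all $x\in X$, we have $C\succeq_x D$ if and only if $S(C,x)\ge S(D,x)$.
\end{lemma}

\begin{proof}
We use induction on $\ell=|C\setminus D|$. The case $\ell=0$ is trivial. If $\ell=1$, then $C$ and $D$ have adjacent positions in every vote, so the claim follows from Lemmas~\ref{lem:decision} and~\ref{lem:potential}.

Let $\ell\ge2$. Choose distinct $a,a'\in C\setminus D$ and some $b\in D\setminus C$, and put
\[
E=C-a+b,\qquad\tau=(a\ a'),\qquad\rho=(a'\ b),\qquad y=x+\tau\rho x-\rho x.
\]
Then $E$ is adjacent to $C$, and $|E\setminus D|=\ell-1$.

The transposition $\tau$ maps each of $C$ and $D$ to itself. By Lemma~\ref{lem:invisible}, applied to the vector $\rho x$, and by~\eqref{eq:tie}, the vectors $x$ and $y$ have the same verdict on $(C,D)$. Moreover, \eqref{eq:equiv} gives
\[
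S(C,y)=S(C,x)\qquad\text{and}\qquad S(D,y)=S(D,x).
\]
Next, $\rho E=E$ because $a',b\in E$, and $\rho\tau E=\rho(C-a'+b)=C$. So, again by~\eqref{eq:equiv},
\[
S(E,y)=S(E,x)+S(\rho\tau E,x)-S(\rho E,x)=S(C,x).
\]
Thus the adjacent committees $C$ and $E$ have equal scores at $y$, and $C\sim_y E$ by the case $\ell=1$. Using transitivity, and then the induction hypothesis for $(E,D)$, we obtain
\begin{align*}
C\succeq_x D&\iff C\succeq_y D\iff E\succeq_y D\\
&\iff S(E,y)\ge S(D,y)\iff S(C,x)\ge S(D,x).\qedhere
\end{align*}
\end{proof}

\paragraph{Completing the Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:all}, the rule ranks committees by their $\lambda$-scores. Suppose that it also satisfies committee dominance, and let $I$ dominate $J$. In a profile with a single vote $v$, the committee $v^{-1}(I)$ is then weakly preferred to $v^{-1}(J)$, so $\lambda(I)\ge\lambda(J)$. Hence the rule is a committee scoring rule.\qed

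\begin{remark}\label{rem:groups}
The proof also shows what remains true without continuity. Take a symmetric and consistent $k$-winner rule with $k<m$, and fix two adjacent committees. By~\eqref{eq:tie} and~\eqref{eq:neg}, the vectors at which they are tied form a subgroup $T$ of $X$, and the verdict on this pair makes $X/T$ a linearly ordered abelian group. Use the quotient map in place of $h_{k-1}$ in Lemma~\ref{lem:decision}. Lemmas~\ref{lem:triangle}--\ref{lem:all} need $d$ only on adjacent positions, and they only add, subtract, and compare its values. So the rule ranks committees by their scores under a function $\lambda\colon[m]_k\to X/T$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have given an elementary proof of the characterizations of committee scoring rules and decision scoring rules due to Skowron, Faliszewski, and Slinko. The proof separates the roles of the assumptions. Symmetry and consistency make the comparison of each pair of committees additive, and continuity makes the scores real. Transitivity enters twice, to rule out a cycle on a triangle and to replace a committee by a tied neighbor. Committee dominance serves only to make the scoring function monotone.

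Our argument relies on the rule comparing every pair of committees. It would be interesting to know whether a similar one applies to rules that report only the winning committees.

\end{document}
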